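\documentclass[a4paper,11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tensor}{\otimes}
\newcommand{\cop}{\Delta}
\newcommand{\cou}{\epsilon}
\newcommand{\lalg}[1]{\mathfrak{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\uqbp}{\ensuremath{U_q(\lalg{b}_+)}}
\newcommand{\cqg}{\ensuremath{C_q(G_\Pi)}}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adl}{Ad_L}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diff}{d}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
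\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title{Classification of Differential Calculi on Quantum Borel and
Parabolic Groups, and Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite dimensional bicovariant first order differential
calculi on the quantum function algebra of any Borel, parabolic or
biparabolic subgroup of a reductive group, for $q$ not a root of unity.
Such a calculus is determined by its restriction to the maximal torus,
and we find all restrictions that occur. For \uqbp{}, with $\lalg{b}_+$
the Borel subalgebra of any semisimple Lie algebra, the calculi
correspond to finite sets of non-zero dominant weights. This extends
Oeckl's theorem for $\lalg{sl}_2$. We also determine the coirreducible
calculi on \uqbp{} for every $q$ and in every dimension. At roots of
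unity we give the full classification in rank one and show that no
discrete classification exists in higher rank.
\end{abstract}

\section{Introduction}

A quantum group usually carries many differential calculi that are
bicovariant in the sense of Woronowicz \cite{Wor}, none of them
canonical. One would therefore like to have a list of all of them. In
this paper ``calculus'' always means ``bicovariant first order
differential calculus''.

For $C_q(G)$ with $G$ semisimple and $q$ generic, the finite dimensional
calculi are known through the work of Majid \cite{Maj}, Baumann and
Schmitt \cite{BaSc}, and Heckenberger and Schm\"udgen \cite{HeSc}.
Thibault de Chanvalon \cite{TdC} transferred the result for $SL_2$ to
free orthogonal Hopf algebras. All these Hopf algebras are cosemisimple.

Much less is known for groups that are not reductive. Oeckl \cite{Oe}
settled the smallest case, the Borel subalgebra of $\lalg{sl}_2$ at
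generic $q$. There the finite dimensional calculi correspond to finite
sets of integers $n\ge2$. Since then, particular calculi on inhomogeneous
quantum groups have been constructed, e.g.\ by Aziz and Majid
\cite{AzMa}, and Borowiec and Mieszkalski \cite{BoMi} have studied the
dual problem of codifferential calculi in a number of examples. We know
of no classification for Borel subgroups of higher rank or for other
proper parabolic subgroups.

In section \ref{sec:q} we give this classification for all of these
groups at once, assuming only that $q$ is not a root of unity (theorem
\ref{thm:main}). We work with a reductive group $G$ and the subgroup
$G_\Pi$ generated by the maximal torus $T$ and any choice of positive and
negative simple root subgroups. Restriction to $T$ turns out to be a
bijection from the finite dimensional calculi on \cqg{} onto an explicit
set of ideals of $C(T)$. For semisimple $G$ the calculi correspond to
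finite sets of ``dominant'' points of $T$, and each point contributes a
coirreducible summand whose dimension is a product of two Weyl dimensions.
The theorem of Oeckl and the known theorem for $G$ itself are the two
extreme cases.

The two remaining sections examine the hypotheses of finite dimension and
of $q$ not being a root of unity, for the Borel algebra \uqbp{} of any
rank. In section \ref{sec:coirr} we drop both and find all coirreducible
calculi. Section \ref{sec:root} concerns roots of unity. The description
of the possible restrictions to $T$ survives, but the restriction no
longer determines the calculus. In rank one we still obtain a complete
classification. In rank $r\ge2$ we do not list all calculi. We show
instead that such a list would contain one of all finite codimensional
ideals of $\k[[z_1,\dots,z_r]]$, and that there are infinitely many
calculi of the same dimension.

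Several ingredients are borrowed. The tangent spaces that appear are
subspaces of the modules $\ad(U)K_{-2\lambda}$ of Joseph and Letzter
\cite{JoLe}, who also analysed them by means of a filtration. The adjoint
action of quantum parabolic subalgebras was studied by Fauquant-Millet
and Joseph \cite{FMJo}. We construct these spaces from the double
braiding, as in \cite{ReSe,Maj,BaSc}. The normal element argument in
lemma \ref{lem:nil} comes from the theory of prime ideals of $C_q(G)$
\cite{Jos}. The treatment of crossed modules over pointed Hopf algebras
as highest weight modules is standard, see \cite{RaSc,WaCh}. What we add
is the reduction to the torus, which shows that there are no further
calculi, and the results of sections \ref{sec:coirr} and \ref{sec:root}.

We first fix notation and collect the facts that will be used.

\subsection{Conventions}

The ground field $\k$ has characteristic $0$ and $q\in\k^*$. Until the
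end of section \ref{sec:q}, $q$ is not a root of unity. We write $\N$ for
the positive integers and $[n]_p=1+p+\dots+p^{n-1}$, and we form
factorials and binomials accordingly.

Let $\lalg g$ be a semisimple Lie algebra with simple roots
$\alpha_1,\dots,\alpha_r$, root lattice $Q$, weight lattice $P$ and
dominant weights $P_+$. The invariant form takes the value $2$ on short
roots. We put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
$\lambda_i=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$.

A reductive group $G$ with maximal torus $T$ is specified by the
character lattice $\Lambda$ of $T$. This is a subgroup of finite index in
$P\oplus\Z^c$ that contains $Q$. The form is extended by zero on $\Z^c$.
The algebra $C(T)=\k\Lambda$ has the basis $e^\mu$, $\mu\in\Lambda$. A
point $t\in T$ is a character of $\k\Lambda$, with kernel $\m_t$. We set
\[
g_i=e^{-\alpha_i}\qquad p_{i,n}=\prod_{u=0}^{n-1}(1-q_i^{-2u}g_i).
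\]
An ideal $I\subseteq\k\Lambda$ is called \emph{admissible} if it has
finite codimension and contains $p_{1,n},\dots,p_{r,n}$ for some $n$. A
point $t$ is called \emph{dominant of weight} $\lambda\in P_+$ if
$t(g_i)=q_i^{2\lambda_i}$ for all $i$.

\subsection{The Quantum Groups \cqg}

Let $U$ be the quantum enveloping algebra with generators $E_i,F_i$ and
$K_h$, $h\in\Hom(\Lambda,\Z)$. Here $K_h$ acts on vectors of weight $\mu$
by $q^{h(\mu)}$, and $K_i$ corresponds to $h=(\alpha_i,\cdot)$. As in
\cite{Jan},
\[
\cop E_i=E_i\tensor1+K_i\tensor E_i\qquad
\cop F_i=F_i\tensor K_i^{-1}+1\tensor F_i .
\]
We denote by $U^+,U^-,U^0$ the subalgebras generated by the $E_i$, the
$F_i$ and the $K_h$. The Hopf algebra $O=C_q(G)$ is spanned by the matrix
coefficients $c_{\xi,v}(u)=\xi(uv)$ of finite dimensional modules with
weights in $\Lambda$.

For dominant $\lambda\in\Lambda$ let $V(\lambda)$ be the simple module
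with highest weight vector $v_\lambda$. Let
$v_{-\lambda}\in V(\lambda)^*$ be the lowest weight vector with
$v_{-\lambda}(v_\lambda)=1$. The coefficients $c_{\xi,v_\lambda}$, for all
$\lambda$, span a subalgebra $O^+$, and the $c_{\xi,v_{-\lambda}}$ span a
subalgebra $O^-$. We say that $c_{\xi,v_{\pm\lambda}}$ has \emph{depth}
$\gamma$ if $\xi$ is supported on the weight $\pm(\lambda-\gamma)$. The
coefficients of depth $0$ with counit $1$ are denoted by
$c_{\pm\lambda}$. They satisfy
$c_{\pm\lambda}c_{\pm\mu}=c_{\pm(\lambda+\mu)}$.

We use four standard facts. See \cite[chapters 5--8]{Jan} for the first
three, and \cite[23.3.6]{Lus} and \cite[9.2.2]{Jos} for the last.
\begin{itemize}
\item[(F1)] Finite dimensional weight modules are semisimple. The
character of $V(\lambda)$ is given by Weyl's formula.
\item[(F2)] Suppose $\k$ is algebraically closed and fix compatible
rational powers of $q$. There are natural module isomorphisms
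$\check R_{V,W}:V\tensor W\to W\tensor V$, given on vectors of weights
$\mu,\nu$ by
\[
v\tensor w\mapsto q^{-(\mu,\nu)}\sum_{\gamma\ge0}\Theta_\gamma(w\tensor v)
\qquad \Theta_0=1\tensor1\qquad
\Theta_\gamma\in U^-_{-\gamma}\tensor U^+_\gamma .
\]
\item[(F3)] (Self-duality \cite{Dri}.) The restriction of $O$ to $U^-U^0$
is the Hopf algebra generated by $\k\Lambda$ and $X_1,\dots,X_r$, subject
to the quantum Serre relations and
\[
e^\mu X_i=q^{(\alpha_i,\mu)}X_ie^\mu\qquad
\cop X_i=X_i\tensor1+g_i\tensor X_i .
\]
The analogous statement holds for $U^+U^0$.
\item[(F4)] Every weight vector of a finite dimensional module is the
image of $v_{-\mu}\tensor v_\lambda$ under a module map from
$V(\mu)^*\tensor V(\lambda)$, for suitable $\lambda,\mu$. Hence
$O=O^-O^+$.
\end{itemize}

Now let $\Pi=(\Pi_+,\Pi_-)$ be a pair of subsets of $\{1,\dots,r\}$. Let
$U_\Pi\subseteq U$ be generated by $U^0$, the $E_i$ with $i\in\Pi_+$, and
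the $F_i$ with $i\in\Pi_-$. We define \cqg{} as the Hopf algebra of
restrictions of elements of $O$ to $U_\Pi$. We assume
$\Pi_+\cup\Pi_-=\{1,\dots,r\}$; otherwise one replaces $G$ by a Levi
subgroup. The groups $G_\Pi$ are the biparabolic subgroups of $G$. If
$\Pi_-$ contains all indices then $G_\Pi$ is parabolic. If in addition
$\Pi_+=\emptyset$ it is a Borel subgroup, and for $\Lambda=Q$ we then
write $\cqg=\uqbp$, in view of (F3). For $r=1$ this is the algebra of
\cite{Oe}, whose parameter is our $q^2$.

Let $\lalg g_\pm$ be the semisimple Lie algebra with simple roots indexed
by $\Pi_\pm$. For $\lambda\in P_+$ let $V_\pm(\lambda)$ be its simple
module with highest weight $(\lambda_i)_{i\in\Pi_\pm}$, and put
\[
d(\lambda)=\dim V_+(\lambda)\cdot\dim V_-(\lambda).
\]
On $\k\Lambda/I$, for $I$ admissible, the $g_i$ are simultaneously
diagonalisable. We let $m_\lambda(I)$ be the dimension of the joint
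eigenspace on which $g_i=q_i^{2\lambda_i}$, and set
\[
D(I)=\sum_{\lambda\in P_+}m_\lambda(I)\,d(\lambda).
\]

\subsection{Differential Calculi and their Restriction to the Torus}

A \emph{crossed module} over a Hopf algebra $A$ is a left module and left
comodule, with coaction $n\mapsto n_{(-1)}\tensor n_{(0)}$, such that the
coaction sends $an$ to $a_{(1)}n_{(-1)}Sa_{(3)}\tensor a_{(2)}n_{(0)}$.
The algebra $A$ is itself a crossed module under left multiplication and
$\adl(a)=a_{(1)}Sa_{(3)}\tensor a_{(2)}$.

By \cite{Wor}, calculi on $A$ correspond to crossed submodules
$M\subseteq\ker\cou$. In the conventions of \cite{Maj,Oe} the calculus is
\[
\Gamma=(\ker\cou/M)\tensor A\qquad
\diff a=[a_{(1)}-\cou(a_{(1)})]\tensor a_{(2)},
\]
with the diagonal left action and with right multiplication on $A$. Its
dimension is $\dim\ker\cou/M$. Its quantum tangent space $L$ is the
annihilator of $\k1+M$ in $A^*$. The calculus is \emph{coirreducible} if
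$\ker\cou/M$ is a simple crossed module.

For $A=\cqg$, restriction to $U^0$ is a Hopf algebra surjection
$\pi:A\to\k\Lambda$. We denote its kernel by $J$. The ideal $\pi(M)$
describes the restriction of $\Gamma$ to $T$. In the other direction, for
an ideal $I\subseteq\k\Lambda$ we put
\begin{equation}\label{eq:MI}
M(I)=\{a\in A \mid (\id\tensor\pi)\adl(a)\in A\tensor I\}.
\end{equation}
This is a left ideal, and it is a subcomodule because it is the preimage
of one. Applying $\cou\tensor\id$ gives $\pi(M(I))\subseteq I$. Thus
\emph{$M(I)$ is the largest crossed submodule whose image under $\pi$
lies in $I$.}

Finally, composing the coaction with $\pi$ grades every crossed module by
$\Lambda$. We call this the \emph{adjoint weight}. If $\xi$ is supported
on the weight $\mu$ and $v$ has weight $\nu$, then $c_{\xi,v}$ has
adjoint weight $\mu-\nu$. Homogeneous elements of $A$ of non-zero adjoint
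weight act nilpotently on finite dimensional crossed modules.

\section{Classification on \cqg}
\label{sec:q}

Throughout this section $A=\cqg$. We first compute the codimension of a
crossed submodule from its image under $\pi$, by passing to the graded
Hopf algebra
\[
H=\gr A=\bigoplus_{n\ge0}J^n/J^{n+1}.
\]
We then construct enough crossed submodules. Until theorem
\ref{thm:main} we take $\k$ algebraically closed.

Let $\Sigma$ be the set of pairs $a=(i,s)$ with $s=\pm1$ and $i\in\Pi_s$.
For such a pair we write
\[
\alpha_a=\alpha_i\qquad s_a=s\qquad g_a=e^{s_a\alpha_a}\qquad
\chi_a(e^\mu)=q^{(\alpha_a,\mu)}.
\]

\begin{lem}
\label{lem:gr}
(a) The ideal $J$ is generated by the elements of $O^+$ and $O^-$ of
non-zero depth.

(b) $H$ is generated by $H_0=\k\Lambda$ and elements $x_a\in H_1$,
$a\in\Sigma$, with
\[
\cop x_a=x_a\tensor1+g_a\tensor x_a\qquad
e^\mu x_a=\chi_a(e^\mu)\,x_ae^\mu .
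\]
The elements $x_ae^\mu$ form a basis of $H_1$.
\end{lem}
\begin{proof}
(a) Let $J'\subseteq J$ be the ideal generated by these elements. The
antipode axiom for $c_\lambda$ gives $c_{-\lambda}c_\lambda\equiv1$ modulo
$J'$. By (F4), $A/J'$ is spanned by the products $c_{-\mu}c_\lambda$.
Since $c_{-\mu-\nu}c_{\lambda+\nu}=c_{-\mu}c_{-\nu}c_\nu c_\lambda$, the
class of such a product depends only on $\lambda-\mu$. Its image under
$\pi$ is $e^{\lambda-\mu}$. Hence $\pi$ is injective on $A/J'$.

(b) $H$ is generated by $H_0$ and $H_1$. By (a), $H_1$ is generated as a
$\k\Lambda$-bimodule by the classes of elements of $O^\pm$ of non-zero
depth.

Fix a strictly dominant $\nu\in\Lambda$ and a non-zero
$\varphi_i=c_{\xi,v_\nu}\in O$ of depth $\alpha_i$. Restriction to
$U^-U^0$ is injective on $O^+$, because $V(\lambda)=U^-v_\lambda$ and
$U^0$ separates the different $\lambda$. It sends $c_\lambda$ to
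$e^\lambda$ and $\varphi_i$ to a non-zero multiple of $X_ie^\nu$. If
$b=c_{\xi,v_\lambda}$ has depth $\gamma$ of height $h$, then (F3) gives
\[
b\,c_{h\nu}=f(\varphi_1,\dots,\varphi_r)\,c_\lambda\qquad
c_\mu\varphi_i=q^{(\alpha_i,\mu)}\varphi_ic_\mu,
\]
where $f$ is a non-commutative polynomial of multidegree $\gamma$. So the
class of $b$ in $H_1$ is zero if $h\ge2$, and lies in
$[\varphi_i]\,\k\Lambda$ if $\gamma=\alpha_i$. We put
$x_{(i,-)}=[\varphi_i]e^{-\nu}$.

If $i\notin\Pi_-$ then $\varphi_i$ vanishes on $U_\Pi$. If $i\in\Pi_-$
then the functional $F_i$ vanishes on $J^2$ but not on $\varphi_i$, so
$x_{(i,-)}\ne0$. The same argument for $O^-$ and the $E_i$ yields the
elements $x_{(i,+)}$, $i\in\Pi_+$.

The coproduct of an element of $H_1$ has components in $H_0\tensor H_1$
and $H_1\tensor H_0$ only. They are given by its left and right weights,
which for $x_a$ are $s_a\alpha_a$ and $0$. Finally, the $x_ae^\mu$ are
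non-zero and have distinct pairs of weights, so they are independent.
\end{proof}

\begin{lem}
\label{lem:nil}
A crossed submodule $M\subseteq A$ of finite codimension contains a power
of $J$.
\end{lem}
\begin{proof}
Let $\lalg p$ be the annihilator of a composition factor of the
$A$-module $A/M$. It is a prime ideal, and it suffices to show
$J\subseteq\lalg p$.

By (F2), $\check R_{V(\lambda),W}$ sends $v_\lambda\tensor w$ to a
non-zero multiple of $w\tensor v_\lambda$ for every weight vector $w$.
Taking matrix coefficients gives, for weight vectors $\xi,\zeta$,
\[
c_{\zeta,w}\,c_{\xi,v_\lambda}\in
\k^*\,c_{\xi,v_\lambda}\,c_{\zeta,w}+\sum_{\xi'}c_{\xi',v_\lambda}A,
\]
where the $c_{\xi',v_\lambda}$ have greater depth than
$b=c_{\xi,v_\lambda}$. Suppose that $b$ has non-zero depth and that these
deeper elements lie in $\lalg p$. Then $bA=Ab$ modulo $\lalg p$. Also $b$
is nilpotent modulo $\lalg p$, as its adjoint weight is not zero. Hence
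$b\in\lalg p$.

By descending induction, $\lalg p$ contains all elements of $O^+$ of
non-zero depth. The same holds for $O^-$, using
$\check R_{W,V(\lambda)^*}$. Now apply lemma \ref{lem:gr}(a).
\end{proof}

\begin{lem}
\label{lem:hw}
Let $N$ be a finite dimensional crossed $H$-module and let $w\in N$ be
coinvariant.

(a) We have $p_{i,n}w=0$ for all $i$ and all large $n$.

(b) Suppose that $N=Hw\neq0$ and that $\k\Lambda$ acts on $w$ by a
character $t$. Then $t$ is dominant, say of weight $\lambda$, and
$\dim N=d(\lambda)$.
\end{lem}
\begin{proof}
Put $q_{ab}=\chi_b(g_a)=q^{s_a(\alpha_a,\alpha_b)}$. The coaction defines
operators $y_a,\kappa_a$ on $N$ (see the appendix) which satisfy
\begin{equation}\label{eq:comm}
y_ax_b=q_{ba}\,x_by_a+\delta_{ab}(1-g_a\kappa_a)\qquad
\kappa_ax_b=q_{ba}\,x_b\kappa_a .
\end{equation}
On coinvariant vectors, $y_a=0$ and $\kappa_a=1$.

(a) With $p=q_{aa}$, the relations (\ref{eq:comm}) give
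\[
y_ax_a^nw=\sum_{j=0}^{n-1}p^j\,x_a^{n-1}\bigl(1-p^{2(n-1-j)}g_a\bigr)w
=[n]_p\,x_a^{n-1}(1-p^{n-1}g_a)w .
\]
All vectors in $\k\Lambda w$ are coinvariant. Hence
\[
y_a^nx_a^nw=[n]_p!\prod_{u=0}^{n-1}(1-p^ug_a)\,w .
\]
The left hand side vanishes for large $n$, and $[n]_p!\ne0$. For
$a=(i,-)$ the product is $p_{i,n}$. For $a=(i,+)$ it is $p_{i,n}$ times a
unit. Every $i$ occurs in one of these ways.

(b) The point $t$ is dominant by (a). For $\beta\in\Z^\Sigma$ let
$N_\beta$ be spanned by the monomials of multidegree $\beta$ in the $x_a$,
applied to $w$. Put $\beta^s=\sum_{s_b=s}\beta_b\alpha_b$. Then
$g_a\kappa_a$ acts on $N_\beta$ by
$q^{-2s_a(\alpha_a,\lambda-\beta^{s_a})}$. These eigenvalues determine
$\beta$, so $N=\bigoplus N_\beta$. By (\ref{eq:comm}), $y_a$ maps
$N_\beta$ to $N_{\beta-a}$.

Define diagonal operators by their values on $N_\beta$:
\[
\mathsf K_a=q^{(\alpha_a,\lambda-\beta^{s_a})}\qquad
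\omega_a=\begin{cases}1&\text{if }s_a=+\\
q^{(\alpha_a,\beta^+)}&\text{if }s_a=-.\end{cases}
\]
Thus $g_a\kappa_a=\mathsf K_a^{-2s_a}$. For $a=(i,s)$ set
\[
\mathsf F_a=x_a\omega_a\qquad
\mathsf E_a=\frac{s}{q_i-q_i^{-1}}\;\omega_a^{-1}\mathsf K_a^{s}\,y_a .
\]
Both $\mathsf E_a\mathsf F_b$ and $\mathsf F_b\mathsf E_a$ contain a term
$x_by_a$. The ratio of its two coefficients is $q_{ba}$ times a factor
coming from the diagonal operators. This factor is
$q^{-s_a(\alpha_a,\alpha_b)}$ if $s_a=s_b$, and
$q^{s_a(\alpha_a,\alpha_b)}$ otherwise. In both cases the ratio is $1$.
Therefore
\[
[\mathsf E_a,\mathsf F_b]=\delta_{ab}\,
\frac{\mathsf K_a-\mathsf K_a^{-1}}{q_i-q_i^{-1}} .
\]
So these operators satisfy the relations of
$U_q(\lalg g_+\oplus\lalg g_-)$, except possibly the Serre relations.

The Serre relations follow from finite dimensionality. Let $a\ne b$ and
let $-k$ be the corresponding Cartan integer of
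$\lalg g_+\oplus\lalg g_-$. The copy of $U_{q_i}(\lalg{sl}_2)$ belonging
to $a$ acts on $\End N$ by the adjoint action. For this action
$\mathsf E_b$ has weight $-k$ and is killed by $\mathsf F_a$. Hence
$\ad(\mathsf E_a)^{k+1}\mathsf E_b=0$, which is the Serre relation. The
$\mathsf F_a$ are treated symmetrically.

Thus $N$ is a finite dimensional module generated by the highest weight
vector $w$. By (F1) it is the simple module corresponding to
$V_+(\lambda)\tensor V_-(\lambda)$.
\end{proof}

\begin{cor}
\label{cor:codim}
If $M\subseteq A$ is a crossed submodule of finite codimension, then
$\pi(M)$ is admissible and $\codim M=D(\pi(M))$.
\end{cor}
\begin{proof}
Let $\gr M\subseteq H$ be the associated graded space for the filtration
$M\cap J^n$. It is a left ideal with degree zero part $\pi(M)$. By lemma
\ref{lem:nil} it has the same codimension as $M$. It is also a
subcomodule, since $\adl(M\cap J^n)$ lies in
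\[
(A\tensor M)\cap\sum_{k=0}^nJ^k\tensor J^{n-k}
=\sum_{k=0}^nJ^k\tensor(M\cap J^{n-k}).
\]
To see this equality, split the filtration of the first factor.

So $N=H/\gr M$ is a finite dimensional graded crossed module. It is
generated by $N_0=\k\Lambda/\pi(M)$, which consists of coinvariants. Lemma
\ref{lem:hw}(a) shows that $\pi(M)$ is admissible.

Choose a composition series $0=Z_0\subset\dots\subset Z_k=N_0$ of
$\k\Lambda$-modules. Each $HZ_j$ is a crossed submodule with degree zero
part $Z_j$. Hence $HZ_j/HZ_{j-1}$ satisfies the hypotheses of lemma
\ref{lem:hw}(b), with $t$ the character of $Z_j/Z_{j-1}$. The weight
$\lambda$ occurs for exactly $m_\lambda(\pi(M))$ values of $j$. Adding the
dimensions gives the formula.
\end{proof}

We turn to existence. Through $\pi$ we regard functionals on $\k\Lambda$
as elements of the algebra $A^*$. On this algebra $U_\Pi$ acts by
$\ad(u)f=u_{(1)}fSu_{(2)}$.

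\begin{lem}
\label{lem:exist}
For admissible $I$ we have $\codim M(I)\le D(I)$. The annihilator of
$M(I)$ in $A^*$ is $\ad(U_\Pi)I^\perp$.
\end{lem}
\begin{proof}
We have $(\ad(u)f)(a)=(u\tensor f)(\adl a)$, and $U_\Pi$ separates the
elements of $A$. So $M(I)$ is the common kernel of the functionals in
$\ad(U_\Pi)I^\perp$. It suffices to bound the dimension of this space by
$D(I)$.

The space $I^\perp$ is a direct sum of subspaces of dimensions
$m_\lambda(I)$, whose elements satisfy
$f(g_ie^\mu)=q_i^{2\lambda_i}f(e^\mu)$. The point
$t_\lambda:e^\mu\mapsto q^{-2(\lambda,\mu)}$ satisfies the same equations.
Hence such an $f$ equals $t_\lambda z$, where $z(e^\mu)$ depends only on
$\mu$ modulo $Q$. The functional $z$ acts by a scalar on every simple
$U$-module, so it is central. It therefore remains to prove
\begin{equation}\label{eq:bound}
\dim\ad(U_\Pi)t_\lambda\le d(\lambda).
\end{equation}

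Let $V=V(\lambda)$. Its weights need not lie in $\Lambda$, but rational
powers of $q$ make it a $U$-module to which (F2) applies. For any module
$W$ put $C=\check R_{W,V}\check R_{V,W}\in\End_U(V\tensor W)$. For
$\xi\in V^*$ and $v\in V$, the operators
\[
l(\xi,v):w\mapsto(\xi\tensor\id)\,C(v\tensor w)
\]
are natural in $W$. They therefore define an element
$l(\xi,v)\in O^*$. The form of $\check R$ gives
$l(v_{-\lambda},v_\lambda)=t_\lambda$. Since $C$ commutes with $\cop U$,
\[
(1\tensor u_{(1)})\,C\,(1\tensor Su_{(2)})
=(Su_{(1)}\tensor1)\,C\,(u_{(2)}\tensor1).
\]
This says that $\ad(u)l(\xi,v)=l(u_{(1)}\xi,u_{(2)}v)$. Thus
$\ad(U_\Pi)t_\lambda$ lies in the image of
$U_\Pi v_{-\lambda}\tensor U_\Pi v_\lambda$. The first factor is generated
from $v_{-\lambda}$ by the $E_i$ with $i\in\Pi_+$, and has dimension
$\dim V_+(\lambda)$. The second has dimension $\dim V_-(\lambda)$. This
proves (\ref{eq:bound}).
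\end{proof}

\begin{thm}
\label{thm:main}
Let $\k$ be any field of characteristic $0$, and let $q\in\k^*$ not be a
root of unity.

(a) The maps $M\mapsto\pi(M)$ and $I\mapsto M(I)$ are mutually inverse,
inclusion preserving bijections between the crossed submodules of \cqg{}
of finite codimension and the admissible ideals of $C(T)$. In particular,
the finite dimensional calculi $\Gamma$ on \cqg{} are classified by the
admissible ideals $I\subseteq\m_1$, and
\[
\dim\Gamma=\sum_{\lambda\in P_+}m_\lambda(I)
\dim V_+(\lambda)\dim V_-(\lambda)-1 .
\]

(b) Let $G$ be semisimple and $\k$ algebraically closed. Then the finite
dimensional calculi are classified by the finite sets $F$ of dominant
points of $T$ other than $1$. The coirreducible ones are the calculi
$\Gamma_t$ given by $F=\{t\}$. If $t$ has weight $\lambda$, then
$\Gamma_t$ has dimension $d(\lambda)$ and quantum tangent space
\[
L_t=\{f-f(1)\cou\mid f\in\ad(U_\Pi)t\}.
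\]

(c) In the situation of (b), the calculus given by $F$ is
$\bigoplus_{t\in F}\Gamma_t$, and its quantum tangent space is
$\bigoplus_{t\in F}L_t$.
\end{thm}
\begin{proof}
(a) Assume first that $\k$ is algebraically closed. Let $I$ be
admissible. By lemma \ref{lem:exist} and corollary \ref{cor:codim}, the
ideal $I'=\pi(M(I))\subseteq I$ is admissible and
$D(I')=\codim M(I)\le D(I)$. A proper inclusion would give $D(I')>D(I)$.
Hence $I'=I$.

Conversely, let $M$ have finite codimension. Then
$M\subseteq M(\pi(M))$. Both have codimension $D(\pi(M))$, so they are
equal.

For general $\k$, note that $\pi(M)$, the kernel (\ref{eq:MI}),
admissibility and $D$ are all compatible with extension of scalars. So
the identities just proved descend from the algebraic closure. Finally,
$M\subseteq\ker\cou$ if and only if $\pi(M)\subseteq\m_1$.

(b) The $p_{i,n}$ are separable polynomials in $g_i$, and $\k\Lambda$ is
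finite \'etale over $\k Q$. So the admissible ideals are exactly the
vanishing ideals of finite sets of dominant points. Those contained in
$\m_1$ belong to the sets $F\cup\{1\}$. The statements now follow from
(a) and lemma \ref{lem:exist}.

(c) By (\ref{eq:MI}), the crossed submodule for $F$ is
$M=\ker\cou\cap\bigcap_{t\in F}M(\m_t)$. So $\ker\cou/M$ embeds in
$\bigoplus_{t\in F}\ker\cou/(\ker\cou\cap M(\m_t))$. The dimensions agree
by (a). The statement on tangent spaces is dual to this.
\end{proof}

For $G_\Pi=G$ semisimple we recover the calculi of dimension
$(\dim V(\lambda))^2$, twisted by the centre, of \cite{BaSc,HeSc}. For the
Borel algebra the result takes the following form.

\begin{cor}
\label{cor:borel}
(a) For any semisimple $\lalg g$, the finite dimensional calculi on
\uqbp{} are the direct sums $\bigoplus_{\lambda\in F}\Gamma_\lambda$ over
finite sets $F\subset P_+\setminus\{0\}$. Different sets give different
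calculi.

(b) The calculus $\Gamma_\lambda$ is coirreducible, and its space of
right invariant forms is $V(\lambda)$. For $\eta\in V(\lambda)$ of weight
$\nu$ and $a\in\uqbp$,
\[
g_i\eta=q^{(\alpha_i,\lambda+\nu)}\eta g_i\qquad
X_i\eta-q^{(\alpha_i,\lambda+\nu)}\eta X_i=F_i\eta\qquad
\diff a=av_\lambda-v_\lambda a .
\]

(c) There is a calculus with the same adjoint weights and multiplicities
as the classical calculus on the Borel group if and only if $\lalg g$ is
a sum of copies of $\lalg{sl}_2$. It is then unique.
\end{cor}
\begin{proof}
(a) Here $\Lambda=Q$. So there is exactly one dominant point $t$ of each
weight $\lambda$, and it is defined over $\k$.

(b) We have $A\cong H$, and the space of invariant forms of
$\Gamma_\lambda$ is isomorphic to $A/M(\m_t)$. The proof of lemma
\ref{lem:hw}(b) identifies this space with $V(\lambda)$. The class of $1$
becomes $v_\lambda$, the element $X_i$ acts as $F_i$, and $g_i$ acts on
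the weight $\nu$ by $q^{(\alpha_i,\lambda+\nu)}$. The formulas now follow
from the definition of $\Gamma$.

(c) The adjoint weights of $\Gamma_\lambda$ are the weights of
$V(\lambda)$ shifted by $-\lambda$. The classical ones are $0$, with
multiplicity $r$, and the negative roots. Comparing the multiplicities of
$0$, $-\alpha_i$ and $-2\alpha_i$ forces $F$ to be the set of fundamental
weights. This set has the required property if no two nodes of the Dynkin
diagram are joined. If $i$ and $j$ are joined, it gives
$-\alpha_i-\alpha_j$ multiplicity at least $2$.
\end{proof}

For $r=1$ and $\dim V(\lambda)=n$ these are the calculi and relations of
\cite[theorem 2.5]{Oe}.

\section{Coirreducible Calculi on \uqbp{} for Arbitrary $q$}
\label{sec:coirr}

From now on $\k$ is algebraically closed, $\Lambda=Q$, and $q\in\k^*$ is
arbitrary. Let $\sq$ be an indeterminate and let $\cR$ be the
localisation of $\k[\sq]$ at $\sq-q$. Inside $U_{\sq}(\lalg b_+)$, taken
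over $\k(\sq)$, the $X_i$ and $g_i^{\pm1}$ generate a Hopf algebra $\cA$
over $\cR$. It is graded by $\deg X_i=\alpha_i$, and each component is
free of finite rank over $\cR Q$. We define
\[
A=\uqbp=\cA/(\sq-q)\cA .
\]
If $q$ is not a root of unity, the PBW theorem shows that this is the
algebra considered above. For $r=1$ and any $q$ it is
$\k\langle X,g,g^{-1}\rangle$ with $Xg=q^2gX$.

The degree is minus the adjoint weight, so every crossed submodule $M$ is
graded. The map $\pi$ is the projection to degree zero, so $\pi(M)=M_0$.
For every ideal $I\subseteq\k Q$, the left ideal $AI$ is a crossed
submodule with degree zero part $I$. We keep the definition
(\ref{eq:MI}). We also need the formula from the appendix of \cite{Oe}:
for $f\in\k Q$,
\begin{equation}\label{eq:adl}
\adl(X_i^nf)=\sum_{k=0}^n\gauss{n}{k}{q_i^2}g_i^kX_i^{n-k}\tensor
X_i^k\,f\prod_{u=k}^{n-1}(1-q_i^{-2u}g_i).
\end{equation}
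Its coefficients are Laurent polynomials in $q$, so it holds for all $q$.

Let $M^{(i)}$ be the sum of all crossed submodules $M\subseteq\ker\cou$
with $M_{\alpha_i}\subseteq X_i\m_1$.

\begin{prop}
\label{prop:coirr}
The coirreducible calculi on \uqbp{}, of finite or infinite dimension,
are the following. They are pairwise distinct.

(a) The calculi $\Gamma_t$ given by $\ker\cou\cap M(\m_t)$, for
$t\in T\setminus\{1\}$.

(b) The calculi $\Gamma^{(1)},\dots,\Gamma^{(r)}$ given by
$M^{(1)},\dots,M^{(r)}$. In $\Gamma^{(i)}$ we have $\diff g_j=0$ for all
$j$, and $\diff X_j\ne0$ only for $j=i$.
\end{prop}
\begin{proof}
The submodule $M(\m_t)$ contains $A\m_t$. Any larger crossed submodule
therefore contains $1$, so $A/M(\m_t)$ is simple. For $t\ne1$ this
quotient is isomorphic to $\ker\cou/(\ker\cou\cap M(\m_t))$. Hence
$\Gamma_t$ is coirreducible.

By (\ref{eq:adl}), $A\m_1+\sum_{j\ne i}AX_j$ is a crossed submodule. It is
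contained in $M^{(i)}$. Any larger crossed submodule of $\ker\cou$ than
$M^{(i)}$ also contains $X_i$, and so equals $\ker\cou$. Hence
$\Gamma^{(i)}$ is coirreducible and has the stated differentials. The
calculi are distinguished by their components in degrees $0$ and
$\alpha_i$.

Now let $\ker\cou/M$ be simple. Suppose first that $M_0=\m_1$. Then
$X_i\notin M$ for some $i$. So $M_{\alpha_i}=X_i\m_1$, and $M=M^{(i)}$.

Suppose next that $M_0\neq\m_1$. An ideal $I$ strictly between $M_0$ and
$\m_1$ would give an intermediate crossed submodule $M+AI$. So
$\m_1/M_0$ is a simple $\k Q$-module, given by some $t\in T$. If $t\ne1$
then $M_0=\m_1\cap\m_t$, and $M=\ker\cou\cap M(\m_t)$ by maximality.

It remains to exclude $t=1$. In that case let $w$ span $\m_1/M_0$. Since
$w$ is coinvariant, $a\mapsto aw$ is a surjection of crossed modules
$A\to\ker\cou/M$. Its kernel is maximal and has degree zero part $\m_1$,
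so it is $\ker\cou$. Thus $\ker\cou/M=\k w$, and all $X_i$ lie in $M$. By
(\ref{eq:adl}) all $1-g_i$ lie in $M$ as well. This contradicts
$M_0\ne\m_1$.
\end{proof}

The $\Gamma^{(i)}$ restrict to zero on $T$. If $q$ is not a root of unity
they are therefore infinite dimensional, by theorem \ref{thm:main}. So
finite dimensionality cannot be dropped from that theorem. For $r=1$ the
calculus $\Gamma^{(1)}$ belongs to the pair $(1-g,\emptyset)$ of
\cite{Oe}, which should be added to the maximal submodules listed in
corollary 2.2(b) there.

\section{Roots of Unity}
\label{sec:root}

We now let $q$ be a root of unity and write $\ell_i\ge1$ for the order of
$q_i^2$. An ideal of $\k Q$ is then admissible if and only if it contains
a power of each $1-g_i^{\ell_i}$. We obtain finite dimensional calculi by
specialising those of section \ref{sec:q}.

\begin{lem}
\label{lem:spec}
For each $i$ let $f_i$ be a product of finitely many distinct factors
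$1-\sq_i^{-2u}g_i$ with $u\ge0$. Let $M\subseteq U_{\sq}(\lalg b_+)$ be
the crossed submodule that corresponds to the ideal $(f_1,\dots,f_r)$.
Then the image $\bar M$ of $M\cap\cA$ in $A$ is a crossed submodule with
the same codimension as $M$ in every degree. The ideal $\bar M_0$ is
generated by the reductions of the $f_i$.
\end{lem}
\begin{proof}
By theorem \ref{thm:main}, $M$ contains the $f_i$ and all but finitely
many graded components. The $\cR$-module $\cR Q/(f_1,\dots,f_r)$ is free
of finite rank, because the extreme coefficients of the $f_i$ are units.
Hence $\cA/(M\cap\cA)$ is finitely generated over $\cR$, and its degree
zero part is $\cR Q/(f_1,\dots,f_r)$. It is torsion free, hence free. This
gives the statements on codimensions and on $\bar M_0$.

Moreover $\cA\tensor_{\cR}\cA/(M\cap\cA)$ is torsion free. So the image of
$\adl(M\cap\cA)$ in it, which vanishes over $\k(\sq)$, is zero. Thus the
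left ideal $\bar M$ is a subcomodule.
\end{proof}

\begin{thm}
\label{thm:root}
Let $q$ be a root of unity.

(a) An ideal of $C(T)$ is the image of a finite codimensional crossed
submodule of \uqbp{} if and only if it is admissible. For admissible $I$,
the submodule $M(I)$ has finite codimension and $\pi(M(I))=I$.

(b) There are exactly $\ell_1\cdots\ell_r+r-1$ finite dimensional
coirreducible calculi. They are the $\Gamma_t$ with $t\ne1$ and
$t(g_i)^{\ell_i}=1$ for all $i$, together with all the $\Gamma^{(i)}$. In
particular, a finite dimensional calculus is not determined by its
restriction to $T$.

(c) The proper ideals of finite codimension in $\k[[z_1,\dots,z_r]]$ embed
into the set of finite dimensional calculi. If $r\ge2$, there are
infinitely many calculi of some fixed finite dimension.
\end{thm}
\begin{proof}
(a) A crossed submodule of finite codimension contains $X_i^n$ for large
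$n$. We have $X_i^n\neq0$ in $A$, as $X_i^n$ is a basis of
$\cA_{n\alpha_i}$ over $\cR Q$. The term $k=0$ of (\ref{eq:adl}) shows
that the submodule contains $p_{i,n}$.

Conversely, let $I$ contain all $p_{i,n}$. Lemma \ref{lem:spec} gives
$\bar M$ of finite codimension with $\bar M_0=(p_{1,n},\dots,p_{r,n})$.
Then $\bar M+AI$ has degree zero part $I$, and it is contained in $M(I)$.

(b) The statement on $\Gamma_t$ is (a) for $I=\m_t$. For the
$\Gamma^{(i)}$, apply lemma \ref{lem:spec} with
$f_j=1-\sq_j^{-2\ell_j}g_j$. Over $\k(\sq)$ the quotient is $V(\lambda)$
with $\lambda_j=\ell_j\ge1$, which is non-zero in each degree $\alpha_i$.
So $\bar M_0=\m_1$ and $X_i\notin\bar M$. Hence
$\bar M\subseteq M^{(i)}$, and $\Gamma^{(i)}$ is finite dimensional. The
list is complete by proposition \ref{prop:coirr}.

(c) With $z_i=g_i-1$, these ideals correspond to the ideals
$I\subseteq\m_1$ that contain a power of $\m_1$. Such $I$ are admissible,
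and $I\mapsto M(I)$ is injective by (a). If $r\ge2$, there are infinitely
many ideals between $\m_1^2$ and $\m_1$. For all of them $M(I)$ contains
$M(\m_1^2)$, so the dimensions of the calculi are bounded.
\end{proof}

The proof of (c) uses only that $\cA$ is a graded Hopf $\cR$-form with
$\cA_0=\cR Q$ and components free of finite rank over $\cR Q$. It
therefore applies also to the form dual to Lusztig's divided power form,
which at $q=1$ gives the commutative algebra of functions on the Borel
group. So the correspondence between quantum and classical calculi found
in \cite{Oe} does not extend to higher rank.

In rank one a discrete classification does exist. Let $p=q^2$ have order
$\ell$. For $a\in\Z/\ell$, call a finite set $N_a\subset\N$
\emph{$a$-sparse} if its elements are congruent to $a$ or $0$ modulo
$\ell$ and any two of them differ by at least $\ell$.

\begin{thm}
\label{thm:rank1}
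Let $r=1$.

(a) The non-zero crossed submodules of \uqbp{} correspond bijectively to
the data $(f,(N_a)_{a\in\Z/\ell})$, where $f\in\k[g]$ has $f(0)=1$ and each
$N_a$ is $a$-sparse. The submodule is $\bigoplus_{n\ge0}X^nf_n\,\k[g,g^{-1}]$
with
\[
f_n=f\prod_{a\in\Z/\ell}(1-p^{1-a}g)^{\#\{m\in N_a\,\mid\,m>n\}} .
\]
It lies in $\ker\cou$ if and only if $f(1)=0$ or $N_1\ne\emptyset$.

(b) The finite dimensional calculi correspond to the data with $f=1$ and
$N_1\ne\emptyset$. Their dimension is $\sum_a\sum_{m\in N_a}m-1$.
\end{thm}
\begin{proof}
(a) A graded left ideal has the form $M=\bigoplus X^nI_n$, with ideals
$I_n\subseteq I_{n+1}$ of $\k[g,g^{-1}]$. By (\ref{eq:adl}) it is a crossed
submodule if and only if
\begin{equation}\label{eq:cond}
I_n\prod_{u=k}^{n-1}(1-p^{-u}g)\subseteq I_k
\qquad\text{whenever}\quad\gauss{n}{k}{p}\ne0 .
\end{equation}
Write $n=n_1\ell+n_0$ and $k=k_1\ell+k_0$ with $0\le n_0,k_0<\ell$. By the
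$q$-Lucas formula the binomial equals
$\binom{n_1}{k_1}\gauss{n_0}{k_0}{p}$. For $k\le n$ it is thus non-zero
exactly when $k_0\le n_0$. One can then pass from $n$ to $k$ by $n_0-k_0$
steps of length $1$, followed by steps of length $\ell$. So
(\ref{eq:cond}) reduces to two cases: $k=n-1$ with $\ell\nmid n$, and
$k=n-\ell$.

If $M\ne0$, it follows that all $I_n$ are non-zero. Let $f_n\in\k[g]$ be
the generator of $I_n$ with $f_n(0)=1$. Let $f$ be the eventual value of
$f_n$, and put $h_n=f_{n-1}/f_n$ for $n\ge1$. The two cases become
\[
h_n\mid1-p^{1-n}g\quad\text{if }\ell\nmid n,\qquad
h_{n-\ell+1}\cdots h_n\mid1-g^\ell\quad\text{if }n\ge\ell .
\]
Now $1-g^\ell$ is the product of the distinct factors $1-p^{1-a}g$. Let
$N_a$ be the set of $n$ for which $1-p^{1-a}g$ divides $h_n$. The
conditions say precisely that each $h_n$ is a product of distinct factors
of this kind and that each $N_a$ is $a$-sparse. Finally,
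$M\subseteq\ker\cou$ means $f_0(1)=0$.

(b) The codimension of $M$ is $\sum_n\deg f_n$. It is finite only for
$f=1$, and then equals $\sum_a\sum_{m\in N_a}m$.
\end{proof}

The case $\ell=1$ is the classical limit treated in \cite{Oe}. Taken
together, the results of this section and the previous ones show exactly
when a classification of the kind found there is possible.

\begin{cor}
The quantum group \uqbp{} has only finitely many calculi in each finite
dimension if and only if $q$ is not a root of unity or
$\lalg g=\lalg{sl}_2$.
\end{cor}
\begin{proof}
Only finitely many $V(\lambda)$ have dimension below a given bound. Now
combine corollary \ref{cor:borel}(a), theorem \ref{thm:rank1}(b) and
theorem \ref{thm:root}(c).
\end{proof}

\appendix
\section*{Appendix: The operators $y_a$ and $\kappa_a$}

We derive (\ref{eq:comm}). Extend $\chi_a$ to a character of $H$ that
vanishes in positive degrees. By lemma \ref{lem:gr}(b) there is a
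functional $\eta_a$ on $H$, supported in degree one, with
$\eta_a(x_be^\mu)=\delta_{ab}$. Checking degree by degree gives
\[
\eta_a(hh')=\eta_a(h)\cou(h')+\chi_a(h)\eta_a(h').
\]
On a crossed module $N$ we define
\[
y_an=\eta_a(n_{(-1)})\,n_{(0)}\qquad
\kappa_an=\chi_a(n_{(-1)})\,n_{(0)} .
\]
Since $Sx_b=-g_b^{-1}x_b$, the coaction sends $x_bn$ to
\[
x_bn_{(-1)}\tensor n_{(0)}+g_bn_{(-1)}\tensor x_bn_{(0)}
-g_bn_{(-1)}g_b^{-1}x_b\tensor g_bn_{(0)} .
\]
Applying $\eta_a$ to the first factor turns these three terms into
\[
\delta_{ab}\,n,\qquad \chi_a(g_b)\,x_by_an,\qquad
-\delta_{ab}\,g_a\kappa_an .
\]
Applying $\chi_a$ leaves only the second term, which becomes
$\chi_a(g_b)\,x_b\kappa_an$. As $\chi_a(g_b)=q_{ba}$, these are the
relations (\ref{eq:comm}).

\end{document}
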